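# Deterministic identification by pigeonhole and Chebyshev: a short proof of the dimension theorem, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colomer, Deppe, Boche and Winter proved that the deterministic identification capacity of a channel with finite output lies between $d/4$ and $d/2$, where $d$ is a Minkowski dimension of the channel. We give a short, self-contained proof that uses no typical sets, entropy or hypothesis-testing lemma. The code is a pigeonhole class, the decoder checks linear inequalities, and Chebyshev's inequality bounds both errors. With one linear inequality the proof gives $d/4$. With $k$ inequalities the same proof gives $(1-2^{-k})d/2$, so the capacity is exactly $d/2$.

## 1. The theorem

Let $W$ be a memoryless channel with an arbitrary input alphabet $\mathcal X$ and an output alphabet $\mathcal Y$ of finite size $m$. The letter $x$ has output distribution $W_x$, and the word $x^n$ has output distribution $W_{x^n}=W_{x_1}\otimes\dots\otimes W_{x_n}$.

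A *deterministic identification (DI) code* of length $n$ with errors $\lambda_1,\lambda_2$ consists of words $w_1,\dots,w_N\in\mathcal X^n$ and sets $E_1,\dots,E_N\subseteq\mathcal Y^n$ such that
$$W_{w_i}(E_i)\ge 1-\lambda_1,\qquad W_{w_j}(E_i)\le\lambda_2\quad(j\ne i).$$
Let $N(n,\lambda_1,\lambda_2)$ be the largest possible $N$. Logarithms are to base 2, and $\|\cdot\|$ is the Euclidean norm.

Call a set of vectors *$s$-separated* if any two of them differ by more than $s$ in some coordinate. Let $P(s)$ be the largest size of an $s$-separated subset of
$$S=\{\sqrt{W_x}:x\in\mathcal X\}\subseteq[0,1]^m,$$
where the square root is taken coordinatewise. The lower and upper Minkowski dimensions of $S$ are
$$\underline d=\liminf_{s\to0}\frac{\log P(s)}{\log(1/s)},\qquad \overline d=\limsup_{s\to0}\frac{\log P(s)}{\log(1/s)}.$$
The Euclidean packings used in [1] give the same numbers, because all norms on $\mathbb R^m$ are equivalent.

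**Theorem.** *For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,*
$$\liminf_{n\to\infty}\frac{\log N(n,\lambda_1,\lambda_2)}{n\log n}=\frac{\underline d}{2},\qquad \limsup_{n\to\infty}\frac{\log N(n,\lambda_1,\lambda_2)}{n\log n}=\frac{\overline d}{2}.$$

The pessimistic and optimistic DI capacities are the infima of these two limits over $\lambda_1,\lambda_2>0$. They therefore equal $\underline d/2$ and $\overline d/2$, and both satisfy the strong converse.

### Previous results

The main theorem of Colomer, Deppe, Boche and Winter [1, Theorems V.7 and V.9] places the first limit in $[\underline d/4,\underline d/2]$ and the second in $[\overline d/4,\overline d/2]$. Their lower bound uses entropy-typical sets and a Hypothesis Testing Lemma. They extended that method to error exponents [2] and quantum channels [3]. In [1] they also suggested that the upper bound might be attainable.

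For Gaussian channels, Boche, Deppe, Mahmoodi and Omidi [4] improved on the rate $1/4$ using nested spherical "galaxy" codes. Colomer, Deppe, Boche and Winter then reached the optimal rate $1/2$ [5]. They also achieved rate $1/2$ for every channel whose image contains a continuous curve [6], which settles the Bernoulli and Poisson channels. Huffmann and Boche [7] used lattices to treat Gaussian noise with memory. For general finite-output channels, the bounds quoted in October 2026 were still $d/4$ and $d/2$ [8, Theorem 4].

### What is new

We give a simpler proof of the lower bound of [1], which is the hard half of that theorem. The proof also raises $1/4$ to $1/2$ for every finite-output channel, which to my knowledge is new. The upper bound is the argument of [1], shortened. No result from the references is used.

## 2. The lower bound

The idea is as follows. Suppose the input is a vector $u$, and the output is a vector $Z$ with mean $u$ and variance at most 1 in every direction. If $u$ and $v$ lie on a sphere with centre $o$ and radius $r$, then
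$$\langle u-o,\,u-v\rangle=\tfrac12\|u-v\|^2,$$
while $\langle u-o,Z\rangle$ has standard deviation at most $r$. So one linear test distinguishes $u$ from every $v$ on the sphere with $\|u-v\|\gg\sqrt r$. With $r\approx\sqrt n$ this gives $d/4$. Closer pairs are handled by the same test with a closer centre.

Lemma 1 puts the channel in this form. Lemma 2 finds the spheres by pigeonhole.

**Lemma 1.** *Let $0<s\le1$ and $D=mn$. There are an $s$-separated set $U\subseteq[0,1]^D$, an input word for each $u\in U$, and a function $Z:\mathcal Y^n\to\mathbb R^D$ of the output, such that*
$$|U|\ge\left(\frac{P(s)}{(2+\log(1/s))^m}\right)^n$$
*and, when the word of $u$ is sent,*
$$\mathbb E_u Z=u,\qquad \operatorname{Var}_u\langle a,Z\rangle\le\|a\|^2\quad\text{for all }a\in\mathbb R^D.\tag{1}$$

*Proof.* Take $P(s)$ letters whose vectors $\sqrt{W_x}$ are $s$-separated. Round each coordinate of these vectors up to the nearest of $s,2s,4s,\dots$. There are at most $(2+\log(1/s))^m$ possible results. Keep only the letters with the most common result, $c=(c_y)_{y\in\mathcal Y}$. Each kept letter satisfies $\sqrt{W_x(y)}\le c_y$.

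For a word $x^n$ of kept letters, with output $Y^n$, put
$$u_{i,y}=\frac{W_{x_i}(y)}{c_y}\in[0,1],\qquad Z_{i,y}=\frac{\mathbf 1[Y_i=y]}{c_y}.$$
Let $U$ be the set of all these vectors $u$. Clearly $\mathbb E_uZ=u$. Since $\langle a,Z\rangle=\sum_i a_{i,Y_i}/c_{Y_i}$ is a sum of independent terms,
$$\operatorname{Var}_u\langle a,Z\rangle\le\sum_{i,y}\frac{W_{x_i}(y)}{c_y^2}\,a_{i,y}^2\le\|a\|^2 .$$

For distinct kept letters $x,x'$, choose $y$ such that $\beta=\sqrt{W_x(y)}$ and $\gamma=\sqrt{W_{x'}(y)}$ differ by more than $s$. Then $c_y>s$, so the rounding rule gives $\beta,\gamma>c_y/2$. Hence $|\beta^2-\gamma^2|/c_y\ge|\beta-\gamma|>s$. Distinct words thus give $s$-separated vectors, and the bound on $|U|$ follows. ∎

**Lemma 2.** *Let $k\ge1$ be an integer, let $t\ge1$, and put $\alpha=\frac12-2^{-k-1}$. Let $U\subseteq[0,1]^D$ be $5tD^{-\alpha}$-separated, and suppose that (1) holds for every $u\in U$. Then there are a subset $C\subseteq U$ with $|C|\ge96^{-kD}|U|$ and, for each $u\in C$, a test on $Z$ that*

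- *rejects with probability at most $k/t^2$ when $u$ is sent, and*
- *accepts with probability at most $1/t^2$ when any other $v\in C$ is sent.*

*Proof.* **The code.** The number of $z\in\mathbb Z^D$ with $\|z\|\le2\sqrt D$ is at most
$$\sum_{z\in\mathbb Z^D}2^{4D-\|z\|^2}=16^D\Big(\sum_{l\in\mathbb Z}2^{-l^2}\Big)^D\le48^D.$$
So we can greedily colour $\mathbb Z^D$ with $48^D$ colours so that distinct points of the same colour are more than $2\sqrt D$ apart.

For $0\le j\le k$ let $r_j=5tD^{2^{-j-1}}$, so that $r_{j+1}^2=5tr_j$. Scale the coloured grid to mesh $r_j/\sqrt D$. Let $o_j(u)$ be $u$ rounded down coordinatewise to this grid, and let $e_j(u)=u-o_j(u)$. All offsets $e_j(u)$ lie in the cube $[0,r_j/\sqrt D]^D$, which has diameter $r_j$.

Label each $u\in U$ by the list of $k$ pairs
$$\Big(\big\lfloor\|e_j(u)\|^2\big\rfloor,\ \text{colour of }o_{j+1}(u)\Big),\qquad 0\le j<k.$$
Since $0\le e_j(u)\le u\le1$ coordinatewise, the first entry of a pair takes at most $D+1\le2^D$ values. There are thus at most $96^{kD}$ labels. Let $C$ be the set of points with the most common label.

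**Separation.** Let $u,v\in C$ be distinct. Grid $0$ has mesh $5t>1$, so $o_0(u)=o_0(v)=0$. Grid $k$ has mesh $5tD^{-\alpha}$, so $o_k(u)\ne o_k(v)$. Hence for some $j<k$,
$$o_j(u)=o_j(v),\qquad o_{j+1}(u)\ne o_{j+1}(v).$$
The last two points have the same colour, so they are more than $2r_{j+1}$ apart. The corresponding offsets are at most $r_{j+1}$ apart, so $\|u-v\|>r_{j+1}$. Since $u-v=e_j(u)-e_j(v)$, the law of cosines and the equality of the labels give
$$2\langle e_j(u),u-v\rangle=\|u-v\|^2+\|e_j(u)\|^2-\|e_j(v)\|^2>5tr_j-1\ge4tr_j.\tag{2}$$

**The test.** Accept $u$ if and only if
$$T_j:=\langle e_j(u),\,u-Z\rangle\le tr_j\qquad\text{for all }0\le j<k.$$
By (1), $T_j$ has variance at most $r_j^2$ whichever point is sent. If $u$ is sent, every $T_j$ has mean $0$. Chebyshev's inequality and the union bound then give rejection probability at most $k/t^2$. If another $v\in C$ is sent, then by (2) some $T_j$ has mean greater than $2tr_j$. Chebyshev's inequality then gives acceptance probability at most $1/t^2$. ∎

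Given $k$ and $\lambda_1,\lambda_2>0$, choose $t\ge1$ with $k/t^2\le\min(\lambda_1,\lambda_2)$. For all $n$ large enough that $s\le1$ below, the two lemmas give
$$N(n,\lambda_1,\lambda_2)\ \ge\ \left(\frac{P(s)}{96^{km}\,(2+\log(1/s))^m}\right)^n,\qquad s=5t\,(mn)^{-\alpha}.\tag{3}$$

## 3. The upper bound

Let $\eta=1-\lambda_1-\lambda_2>0$. We claim that
$$N(n,\lambda_1,\lambda_2)\le P(s)^n,\qquad s=\frac{\eta}{3\sqrt{mn}}.\tag{4}$$

Fix an $s$-separated subset of $S$ of size $P(s)$. By maximality, we can assign to each letter $x$ a member of this subset that is within $s$ of $\sqrt{W_x}$ in every coordinate.

If a code has more than $P(s)^n$ messages, then two of them have words $x^n,x'^n$ with the same assignments in every position. Let $p,q$ be their output distributions, and let $F_i=\langle\sqrt{W_{x_i}},\sqrt{W_{x_i'}}\rangle\in[0,1]$. Then
$$\|\sqrt p-\sqrt q\|^2=2\Big(1-\prod_iF_i\Big)\le2\sum_i(1-F_i)=\sum_i\big\|\sqrt{W_{x_i}}-\sqrt{W_{x_i'}}\big\|^2\le4mns^2<\eta^2 .$$
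On the other hand, let $E$ be the decoding set of the first message. By Cauchy–Schwarz,
$$\eta\le p(E)-q(E)\le\tfrac12\|p-q\|_1\le\tfrac12\|\sqrt p-\sqrt q\|\,\|\sqrt p+\sqrt q\|\le\|\sqrt p-\sqrt q\|.$$
This contradiction proves (4).

## 4. Proof of the theorem

Let $s_n=bn^{-\theta}$ with constants $b,\theta>0$. The function $P$ is monotone, and $\log s_{n+1}/\log s_n\to1$. The limits defining $\underline d$ and $\overline d$ can therefore be computed along $s_n$, which gives
$$\liminf_{n\to\infty}\frac{\log P(s_n)}{\log n}=\theta\,\underline d,\qquad\limsup_{n\to\infty}\frac{\log P(s_n)}{\log n}=\theta\,\overline d.$$

By (4), with $\theta=\frac12$, the two limits in the theorem are at most $\underline d/2$ and $\overline d/2$.

For fixed $k$, the denominator inside the brackets in (3) has logarithm $O(\log\log n)$. So, with $\theta=\alpha=\frac12-2^{-k-1}$, the two limits are at least $\alpha\underline d$ and $\alpha\overline d$.

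Taking $k=1$ gives $\alpha=\frac14$, which is the main theorem of [1]. Letting $k\to\infty$ gives the theorem stated here. ∎

## 5. Comparison with earlier proofs

**The original bound.** To obtain only the theorem of [1], read Lemma 2 with $k=1$. The code is then a set of well-separated points of nearly equal length. The test for the word $x^n$ compares one sum,
$$\sum_{i=1}^n \frac{W_{x_i}(Y_i)}{c_{Y_i}^2},$$
with a threshold. Lemma 1, the law of cosines and Chebyshev's inequality replace the following parts of the lower bound in [1]:

- entropy-typical sets and the concentration of the log-likelihood (Lemma II.1, or the weaker bound quoted before it);
- the Hypothesis Testing Lemma (Lemma III.1) and the conversion of total-variation packings into codes (Theorem III.2);
- the passage from Euclidean distance through purified distance and fidelity to total variation (Section IV).

We keep three ideas from [1]: the square-root geometry, a greedy Gilbert–Varshamov argument (here a colouring), and pigeonholing on a scalar (entropy there, squared length here).

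**The sharp bound.** Nested spheres and projection tests are due to [4], and the radii $r_{j+1}\approx\sqrt{r_j}$ follow [5, 6]. Viewing the output as its mean plus noise appears in [6] for the Bernoulli channel.

The construction in [6] places points on spheres in successive orthogonal subspaces, estimates angles, and then expurgates the points that are not valid inputs. It needs a continuum of inputs. Lemma 2 instead selects among inputs that are already valid, and its test vector $e_j(u)$ points from the centre to the codeword itself. The identity in (2) then replaces the orthogonality and angle estimates, and it applies to any input set, including fractals.
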